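\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\eps{\varepsilon}

\begin{document}
\title[Invariants of knots and fronts as coincidence numbers]
{Tchernov's invariants of knots and wave fronts\\ as coincidence numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that Tchernov's order one invariant of knots in
$S^1$-fibrations and Seifert fibrations is preserved by isotopy. Its
coefficients are signed counts of solutions of a single equation, and they
are preserved because the signed endpoints of a compact oriented
one-manifold add up to zero. Neither shadows nor Reidemeister moves are used.

The same count proves the invariance of his Arnold--Bennequin type invariants
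of wave fronts on surfaces and orbifolds.
\end{abstract}
\maketitle

The theorems are stated in Sections~\ref{bundles}--\ref{fronts} and proved in
Section~\ref{proofs}.

Manifolds and maps are smooth. The fibered three-manifold $N$ is connected and
oriented, and it need not be closed. A knot is an embedding of the oriented
circle $S^1=\R/\Z$ into the interior of $N$.

The group $H_1(N)$ is written multiplicatively, with unit $e$, and $[\gamma]$
is the class of a loop $\gamma$. All quotients of the group ring $\Z[H_1(N)]$
are taken by additive subgroups.

\section{Introduction}

In~\cite{Tchernov} Tchernov attached an element $S_K$ of a quotient of
$\Z[H_1(N)]$ to a knot $K$ in an $S^1$-fibration or a Seifert fibration
$N\to F$. It is a sum over the double points of the projection of $K$, and his
main theorem says that it depends only on the isotopy class of $K$. In this
paper we give a simpler proof of that theorem.

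He also defined a version $S(\lambda)$ for Legendrian knots, which extends
Polyak's quantized Bennequin invariant~\cite{Polyak} to fronts on surfaces and
orbifolds, and versions of both sums for non-orientable $F$. Our argument
proves their invariance as well. Earlier sums of this type are due to
Fiedler~\cite{Fiedler} and Aicardi~\cite{Aicardi}.

The proof in~\cite{Tchernov} cuts an isotopy into elementary moves, translates
them into Turaev's shadows, and examines their oriented versions. Exceptional
fibers require one more move, and fronts require a separate list. The shortest
earlier argument we know is the one given for a related invariant of framed
knots in~\cite[Section~2.2]{Chernov}. It dispenses with shadows, but it too
rests on the decomposition into Reidemeister moves and on a check of each.

We do not need to know how a projection can degenerate. Let $\phi_t$ be the
flow of period one along the fibers, and let $K_s$ be an isotopy. A solution of
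\[
\phi_tK_s(x)=K_s(x-u),\qquad x\in S^1,\quad s,u,t\in[0,1],
\]
is a loop made of an arc of $K_s$ and an arc of a fiber. These are three
equations in four unknowns, so the solutions in a given homology class form,
after a perturbation, an oriented one-manifold. Its endpoints at $s=0,1$ are
the terms of $S_{K_0}$ and $S_{K_1}$. In an $S^1$-fibration it has no other
endpoints, except in four classes, and these account for the quotient. In a
Seifert fibration the extra endpoints are fixed points of $\phi_t$, and one
determinant gives all their signs. For fronts we shift one side of the
equation transversally to the contact planes.

The ingredients are classical. Sorting intersection points by classes of loops
is the idea of Nielsen coincidence theory; see Hatcher and Quinn~\cite{HQ} for
a bordism version, and Schneiderman~\cite{Schneiderman} and Chernov and
Rudyak~\cite{CR} for applications to linking. The closest relative of our
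one-manifold is the trace graph of Fiedler and Kurlin, whose arcs carry
orientations and homological markings. In~\cite[Lemma~2.3]{FK} these are
checked across the Reidemeister moves, whereas here they come with the
equation. The transverse shift of a Legendrian knot is the one that defines
the Bennequin invariant, which Tabachnikov~\cite{Tabachnikov} computed from
the front.

\section{Coincidences}
\subsection{The flow along the fibers}\label{flow}

Let $\pi:N\to F$ be an $S^1$-fibration over an oriented surface. Orient the
fibers so that the orientation of $F$ followed by that of a fiber gives the
orientation of $N$, and let $f\in H_1(N)$ be the class of a fiber. Choose a
Riemannian metric on $N$. Let $V(z)$ be the positive tangent vector to the
fiber through $z$ whose norm is the length of that fiber. The flow $\phi_t$ of
$V$ runs once around every fiber in time one. So $\phi_1$ is the identity, and
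$\phi_t$ has no fixed points for $0<t<1$.

A Seifert fibration may also have exceptional fibers. Such a fiber $a$ is the
core of a fibered solid torus, obtained from $D^2\times[0,1]$ by gluing the
ends with a rotation through $2\pi\nu_a/m_a$, where $m_a\ge2$ and $\nu_a$ are
coprime. Its class $f_a$ satisfies $f_a^{m_a}=f$. Define $V$ as before, but
count the length of $a$ with multiplicity $m_a$. Then $V$ is smooth, as one
sees in the $m_a$-fold cover of the solid torus, where the fibration is a
product. Again $\phi_1$ is the identity. For $0<t<1$ we have $\phi_t(z)=z$
exactly when $z$ lies on some $a$ and $t=k/m_a$ with $0<k<m_a$. At such a point
$d\phi_t$ fixes $V$ and acts on $T_zN/\R V$ as the $k$-th power of the gluing
rotation, which is a nontrivial rotation.

\subsection{The boundary formula}

Put $W=[0,1]\times S^1\times[0,1]\times[0,1]$, with coordinates
$w=(s,x,u,t)$. A {\em coincidence\/} of two maps $P,Q$ from $W$ to the
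interior of $N$ is a point where $P(w)=Q(w)$.

Use the coordinates $(x,u,t)$ on the faces $s=0,1$ and $(s,x,t)$ on the faces
$u=0,1$. A coincidence in the interior of one of these four faces is
{\em simple\/} if, in an oriented chart of $N$, the restriction of $Q-P$ to the
face has nonzero Jacobian there. The sign of this Jacobian is the {\em sign\/}
of the coincidence. The next lemma is the boundary theorem of oriented
intersection theory~\cite[Chapter~3, \S3]{GP}.

\begin{lem}\label{boundary}
Let $Z$ be an open and closed subset of the set of coincidences, and suppose
that all points of $Z\cap\p W$ are simple. Write $\#$ for the sum of the signs
of the points of $Z$ in a face. Then
\begin{equation}\label{eqboundary}
\#\{s=1\}-\#\{s=0\}=\#\{u=0\}-\#\{u=1\}.
\end{equation}
\end{lem}

\begin{proof}
Take a compact neighborhood $U$ of $Z$ with no other coincidences. The map
$(P,Q):U\to N\times N$ is transverse to the diagonal near $\p W$. A small
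perturbation, supported inside $U$ and away from $\p W$, makes it transverse
everywhere. The preimage of the diagonal is then a compact oriented
one-manifold with boundary $Z\cap\p W$, and its signed endpoints add up to
zero. Our coordinates give the boundary orientation on $s=1$ and $u=1$, and the
opposite one on $s=0$ and $u=0$.
\end{proof}

\section{The invariant of knots in $S^1$-fibrations}\label{bundles}
\subsection{Construction}

Let $\pi:N\to F$ be an $S^1$-fibration over an oriented surface. A knot $K$ is
{\em generic\/} if $\pi K$ is an immersion whose only multiple points are
transverse double points.

\begin{defin}[of $S_K$]\label{SK}
The two points of $K$ over a double point $v$ cut $K$ into two arcs. Close each
arc by going from its end to its beginning along the fiber, in the positive
direction. The projection of either loop returns to $v$ with some velocity and
leaves $v$ with another. Let $\mu_v^+$ be the loop for which these two
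velocities, in this order, form a positive frame, and let $\mu_v^-$ be the
other loop. Put
\[
S_K=\sum_v\bigl([\mu_v^+]-[\mu_v^-]\bigr)\in\Z[H_1(N)].
\]
\end{defin}

The two loops together make up $K$ and one fiber. Therefore
\begin{equation}\label{star}
[\mu_v^-]=[\mu_v^+]^*,\qquad\text{where } g^*=[K]fg^{-1}.
\end{equation}

\begin{thm}[{Tchernov~\cite[Theorem~3.1.3]{Tchernov}}]\label{main}
The class of $S_K$ modulo the subgroup generated by $[K]-f$ and $[K]f-e$ depends
only on the isotopy class of $K$.
\end{thm}

The proof occupies Subsection~\ref{pfmain}.

\subsection{The order of the invariant}

As observed in~\cite{Tchernov}, the order can be read off from the definition.
Push one branch of $K$ through the other along the fiber over $v$, and let
$\xi_1,\xi_2$ be the classes of the two loops of the singular knot. The pair
$([\mu^+_v],[\mu^-_v])$ is $(\xi_1,f\xi_2)$ for one resolution and
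$(f\xi_1,\xi_2)$ for the other, while all other loops change by a homotopy. The
difference $(f-e)(\xi_1+\xi_2)$ is unaffected by further crossing changes, so
the invariant has order one.

\section{The invariant of knots in Seifert fibrations}\label{seifert}
\subsection{Oriented base}

Let $\pi:N\to F$ be a Seifert fibration with $F$ oriented. A generic knot is
now also required to miss the exceptional fibers, and Definition~\ref{SK}
applies unchanged. For an exceptional fiber $a$ put
\[
R_a=(e-[K])\bigl(f_a+f_a^2+\dots+f_a^{m_a-1}\bigr).
\]
For an isotopy $K_s$ between generic knots, let $n_a$ be the intersection
number of its trace $(s,x)\mapsto K_s(x)$ with $a$.

\begin{thm}\label{mainSeifert}
Modulo the subgroup generated by $[K]-f$ and $[K]f-e$,
\[
S_{K_1}-S_{K_0}\equiv\sum_a n_aR_a.
\]
Hence the class of $S_K$ modulo $[K]-f$, $[K]f-e$, and all the $R_a$ is an
isotopy invariant.
\end{thm}

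This is proved in Subsection~\ref{pfSeifert}.

\begin{emf}\label{compare}
The last assertion is the first theorem of~\cite[Section~4]{Tchernov}, where the
relations are written differently. Let $N_1$ and $N_2$ consist of those
$k\in\{1,\dots,m_a\}$ for which the fractional part of $k\nu_a/m_a$ lies in
$(0,\frac12]$ and in $(0,\frac12)$ respectively. The relations used there are
\[
R^1_a=\sum_{k\in N_1}\bigl([K]f_a^{m_a-k}-f_a^k\bigr)
-\sum_{k\in N_2}\bigl(f_a^{m_a-k}-[K]f_a^k\bigr)
\]
and the element $R^2_a$ obtained by exchanging the two expressions in
parentheses. The substitution $k\mapsto m_a-k$ replaces a nonzero fractional
part $\theta$ by $1-\theta$, so
\[
N_1\sqcup(m_a-N_2)=(m_a-N_1)\sqcup N_2=\{1,\dots,m_a-1\}.
\]
Thus $R^2_a=-R^1_a=R_a$, and the two quotients agree.
\end{emf}

\subsection{Non-orientable base}\label{nonor}

Let $F$ be non-orientable; there may or may not be exceptional fibers. Carrying
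a fiber around an orientation reversing loop shows that $f^2=e$. Each of the
two orientations of $F$ near a double point $v$ orients the fiber and gives a
pair of loops $\mu_i^\pm(v)$, $i=1,2$. Put
\[
\tilde S_K=\sum_v\sum_{i=1,2}\bigl([\mu_i^+(v)]-[\mu_i^-(v)]\bigr).
\]
Orient each exceptional fiber arbitrarily to define $R_a$ and $n_a$. Since
$f_a^{-k}=ff_a^{m_a-k}$, reversing $a$ replaces $R_a$ by $fR_a$.

\begin{thm}[{Tchernov~\cite[Theorem~3.4.2 and Section~4]{Tchernov}}]
\label{mainNonor}
The class of $\tilde S_K$ modulo $(e-f)([K]+e)$ and all the $(e-f)R_a$ is an
isotopy invariant.
\end{thm}

In~\cite{Tchernov} the relation attached to $a$ is $R^1_a$ plus the element
$R^2$ of the reversed fiber. By~\ref{compare} this is $-(e-f)R_a$.
Subsection~\ref{pfNonor} contains the proof.

\section{Wave fronts on surfaces and orbifolds}\label{fronts}
\subsection{Definitions}

Let $F$ be a surface, possibly with cone points modeled on the quotient of
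$\R^2$ by a finite rotation group. The space $N=ST^*F$ of its cooriented
contact elements is Seifert fibered over $F$, with one exceptional fiber for
each cone point. We orient $N$ so that, for any local orientation of $F$, the
positive direction of a fiber is the counterclockwise rotation of the element.
The contact plane at a point of $N$ is the preimage of the corresponding
contact element (near a cone point, taken in the chart $\R^2$). These planes
are cooriented and are tangent to the fibers.

A knot $\lambda$ tangent to the contact planes is {\em Legendrian}, and
$L=\pi\lambda$ is its {\em front}. A {\em generic\/} front avoids the cone
points, and its only singularities are transverse double points and cusps. At a
cusp there are coordinates $(p,q)$ on $F$ and a parameter $y$, increasing along
$\lambda$, such that
\begin{equation}\label{cusp}
L(y)=(y^2,y^3).
\end{equation}
If $F$ is oriented, the sign $\eta=\pm1$ of the cusp is the direction in which
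the contact element turns there. The element has slope $3y/2$, so $\eta=1$
exactly when the chart $(p,q)$ is positively oriented.

\subsection{The invariants of fronts}

Let $L$ be generic. The sums $S_\lambda$ and $\tilde S_\lambda$ over its double
points are defined as for knots. (In~\cite{Tchernov} the loops $\mu^\pm$ are
represented by Legendrian curves, which does not affect their classes.) Let
$C^+$, $C^-$, and $C$ be half the numbers of positive, negative, and all cusps.
Define elements of $\frac12\Z[H_1(N)]$ by
\begin{align*}
S(\lambda)&=S_\lambda+C^+(f-[\lambda])+C^-([\lambda]f-e)
&&\text{for oriented $F$,}\\
\tilde S(\lambda)&=\tilde S_\lambda+C(f-[\lambda]+[\lambda]f-e)
&&\text{for non-orientable $F$.}
\end{align*}

\begin{thm}\label{mainFronts}
Let $\lambda_s$ be an isotopy of Legendrian knots such that $\lambda_0$ and
$\lambda_1$ have generic fronts. Then, in the two cases respectively,
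\[
S(\lambda_1)-S(\lambda_0)=\sum_a n_aR_a,\qquad
\tilde S(\lambda_1)-\tilde S(\lambda_0)=\sum_a n_a(e-f)R_a.
\]
\end{thm}

The two formulas are proved in Subsections~\ref{pfFronts} and~\ref{pfNonor}.

On a surface the right-hand sides are zero, and we recover Theorems~5.3.5
and~5.3.11 of~\cite{Tchernov}. On an orbifold we obtain Theorems~6.2.1
and~6.2.2 of~\cite{Tchernov}, which assert invariance modulo the elements
$\frac12R_a$ and $\frac12(e-f)R_a$. (The relations there are those
of Section~\ref{seifert} with $\nu_a=-1$. This minus sign is omitted in the
first definition of $N_2(a)$ in Section~6.2 of the arXiv text.)

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

Let $K_s$ be any isotopy between generic knots. Define $P,Q:W\to N$ by
\[
P(w)=K_s(x-u),\qquad Q(w)=\phi_tK_s(x).
\]
Join $P(w)$ to $Q(w)$ by the path $\gamma_w$ that follows $K_s$ over the
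interval $[x-u,x]$ and then follows the flow for time $t$. At a coincidence
$\gamma_w$ is a loop. Nearby loops are homotopic, so the set $Z_g$ of
coincidences with $[\gamma_w]=g$ is open and closed among all coincidences.

Let $E\subset W$ be the set where both $u$ and $t$ belong to $\{0,1\}$. The
classes of the loops at the points of $E$ form the set
\[
D=\{e,\ f,\ [K],\ [K]f\}.
\]
We list the coincidences in $\p W\setminus E$.

\smallskip
(a) On the faces $t=0,1$ the equation is $K_s(x)=K_s(x-u)$ with $0<u<1$. It has
no solutions, because $K_s$ is injective.

(b) On the faces $u=0,1$ the equation is $\phi_tK_s(x)=K_s(x)$ with $0<t<1$. It
has no solutions, because $\phi_t$ has no fixed points.

(c) Inside a face $s=0,1$, a coincidence is the same as an ordered pair of
distinct points of $K_s$ on one fiber. So the loops $\gamma_w$ are the loops
$\mu^\pm_v$, each taken once. Put $\alpha=d\phi_t\dot K_s(x)$ and
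$\beta=\dot K_s(x-u)$. The Jacobian of $Q-P$ in $(x,u,t)$ is
\begin{equation}\label{jacobian}
\det(\alpha-\beta,\beta,V)=\det(\alpha,\beta,V).
\end{equation}
The projections of $\alpha$ and $\beta$ are the velocities with which
$\pi\gamma_w$ returns to $v$ and leaves $v$. Hence the coincidence
corresponding to $\mu_v^\pm$ is simple and has sign $\pm$.

\smallskip
If $g\notin D$, then $Z_g$ misses $E$, and Lemma~\ref{boundary} says that $g$
has the same coefficient in $S_{K_0}$ and in $S_{K_1}$. Thus
$S_{K_1}-S_{K_0}$ is unchanged when all classes outside $D$ are erased.

By~\eqref{star} this difference is a sum of terms $\pm(g-g^*)$. Since $D^*=D$,
erasing removes the terms with $g\notin D$ and keeps those with $g\in D$. The
latter are $\pm([K]-f)$ and $\pm([K]f-e)$.
\qed

\begin{emf}
The free homotopy version~\cite[3.1.5]{Tchernov} follows in the same way. Sort
the coincidences by the ordered pair of free homotopy classes of $\gamma_w$ and
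of the complementary loop $\gamma_{(s,x-u,1-u,1-t)}$. On $E$ one of these two
loops is constant or is a positive fiber. Lemma~\ref{boundary} therefore applies
to every pair in which neither class is trivial or that of a positive fiber.
\end{emf}

\subsection{Proof of Theorem~\ref{mainSeifert}}\label{pfSeifert}

Perturb the isotopy, keeping its ends, so that its trace is transverse to the
exceptional fibers. In Subsection~\ref{pfmain} only item (b) changes.
By Subsection~\ref{flow}, its solutions are now the points with
$K_s(x)\in a$ and $t=k/m_a$, $0<k<m_a$. They satisfy $0<s<1$. The class of the
loop is $f_a^k$ on the face $u=0$ and $[K]f_a^k$ on the face $u=1$.

At such a point $A=d\phi_t$ acts on $TN/\R V$ as a rotation through an angle
$\theta\notin2\pi\Z$. The Jacobian of $Q-P$ in $(s,x,t)$ is
\[
\det\bigl((A-1)\p_sK,\,(A-1)\p_xK,\,V\bigr)
=(2-2\cos\theta)\det(\p_sK,\p_xK,V).
\]
So for every $k$ the coincidence is simple, and its sign is that of the
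intersection of the trace with $a$. For $g\notin D$ the right-hand side
of~\eqref{eqboundary} is therefore the coefficient of $g$ in $\sum n_aR_a$.
Thus $S_{K_1}-S_{K_0}-\sum n_aR_a$ involves only classes in $D$. Since
\[
R_a=\sum_{k=1}^{m_a-1}\bigl(f_a^k-(f_a^k)^*\bigr),
\]
it is a sum of terms $\pm(g-g^*)$, and erasing finishes the proof as before.
\qed

\subsection{Proof of Theorem~\ref{mainFronts} for oriented $F$}\label{pfFronts}

We may assume that the trace of $\lambda_s$ is transverse to the exceptional
fibers. Indeed, contact Hamiltonians supply finitely many compactly supported
contact vector fields $Y_j$ spanning $TN$ along the trace. Move $\lambda_s$ by
the time one flow of $s(1-s)\sum c_jY_j$. By the parametric transversality
theorem almost all small $(c_j)$ will do. The coincidences of $P$ and $Q$ in
$\p W\setminus E$ are then the finitely many simple ones found in
Subsections~\ref{pfmain} and~\ref{pfSeifert}. We shall perturb $P$ so that
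Lemma~\ref{boundary} applies to the classes in $D$ too.

For $i=0,1$ choose a vector field $X_i$ on $N$ positively transverse to the
contact planes. Near each point of $\lambda_i$ over a cusp~\eqref{cusp}, let it
be, up to sign, the field that translates contact elements in the $q$
direction. Let $\psi_\eps$ be the flow of $X_s=(1-s)X_0+sX_1$, and replace $P$
by
\[
P_\eps(w)=\psi_\eps\lambda_s(x-u),\qquad\eps\ne0.
\]
Add the short flow segment from $P_\eps(w)$ to $P(w)$ at the beginning of
$\gamma_w$. We take first a small neighborhood of $E$ and then a sufficiently
small $\eps$. Outside this neighborhood the simple boundary coincidences
persist with their signs and classes, and no new ones appear. Inside it, write
$u\equiv\sigma$ and $t\equiv\tau$ modulo $1$, with $\sigma,\tau$ small. The
equation becomes
\begin{equation}\label{corner}
\phi_{-\tau}\psi_\eps\lambda_s(x-\sigma)=\lambda_s(x).
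\end{equation}

At the origin the derivatives of the left-hand side in $\eps,\sigma,\tau$ are
$X_s$, $-\dot\lambda_s$, $-V$. The first is transverse to the contact plane,
and the other two are nonzero and lie in it. Hence the left-hand side is
injective near the origin on each of the planes $\sigma=0$ and $\tau=0$,
uniformly in $(s,x)$ by compactness. As the origin is a solution, there is no
solution with $\eps\ne0$ on the faces $u=0,1$ or $t=0,1$. On the faces $s=0,1$
all three derivatives are independent away from the cusps. So the same
reasoning excludes solutions with $x$ outside small fixed intervals around the
cusps.

Near a cusp, let $r$ and $r'$ be the values of $y$ at $x$ and at $x-\sigma$.
The projection of~\eqref{corner} to $F$ reads
\[
(r'^2,\ r'^3+c)=(r^2,\ r^3),
\]
where $c=\pm\eps$ with a sign depending only on the cusp. It has exactly one
solution, given by $r'=-r$ and $2r^3=c$. Then $\sigma$ has the sign of $r$.
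The flow $\phi_\tau$ must turn the element of slope $3r/2$ into the nearby
element of slope $-3r/2$. This determines $\tau$, and its sign is that of
$-\eta r$. Note that $u$ is near $1$ exactly when $\sigma<0$, and $t$ is near
$1$ exactly when $\tau<0$; this gives the class of the loop. As
in~\eqref{jacobian}, the coincidence is simple, and its sign is that of
\[
\eta\det\begin{pmatrix}2r&-2r\\ 3r^2&3r^2\end{pmatrix}=12\eta r^3.
\]
The cusp thus contributes the following signed class:
\[
\begin{array}{c|cc}
 & r>0 & r<0\\ \hline
\eta=+1 & +f & -[\lambda]\\
\eta=-1 & -e & +[\lambda]f
\end{array}
\]

Now Lemma~\ref{boundary} applies to every $Z_g$. Multiply~\eqref{eqboundary} by
$g$ and sum over $g$. The right-hand side becomes $\sum n_aR_a$, and the face
$s=i$ gives $S_{\lambda_i}$ plus one entry of the table for each cusp.
Replacing $\eps$ by $-\eps$ changes the sign of every $r$. In the average of
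the two resulting identities each cusp contributes half the sum of its row, so
the face $s=i$ gives $S(\lambda_i)$.
\qed

\subsection{Proof of Theorems~\ref{mainNonor} and~\ref{mainFronts} for
non-orientable $F$}\label{pfNonor}

The field $V$ is now defined up to sign. Replace $W$ by its double cover whose
points are the points $w$ together with an orientation of the fiber through
$K_s(x)$, and define $Q$ by flowing in the chosen direction. This replaces the
factor $S^1$ by one or two circles, and Lemma~\ref{boundary} holds with the same
proof. The computations above are now made once for each orientation of the
fiber.

The double points give $\tilde S_K$. An exceptional fiber gives $n_aR_a$ for one
orientation and $-n_afR_a$ for the other. A cusp is positive for one
orientation and negative for the other, so it gives
$\frac12(f-[\lambda]+[\lambda]f-e)$. This proves the second formula of
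Theorem~\ref{mainFronts}.

For knots we find that $\tilde S_{K_1}-\tilde S_{K_0}-\sum n_a(e-f)R_a$ involves
only classes in $D$. The loops $\mu_2^\mp(v)$ and $\mu_1^\pm(v)$ contain the
same arc of $K$, and their classes differ by the factor $f$. Hence this element
is a sum of terms $\pm(e-f)(g-g^*)$. Since $D^*=fD=D$, erasing the classes
outside $D$ leaves just the terms with $g\in D$. Each of them is
$\pm(e-f)([K]+e)$, because $(e-f)f=-(e-f)$. This proves
Theorem~\ref{mainNonor}.
\qed

\begin{thebibliography}{99}

\bibitem{Aicardi}
F.~Aicardi, {\em Topological invariants of Legendrian curves},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 321} (1995), 199--204.

\bibitem{Chernov}
V.~Chernov (Tchernov), {\em The universal order one invariant of framed knots
in most $S^1$-bundles over orientable surfaces},
Algebr. Geom. Topol. {\bf 3} (2003), 89--101.

\bibitem{CR}
V.~Chernov and Yu.~Rudyak, {\em Toward a general theory of linking invariants},
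Geom. Topol. {\bf 9} (2005), 1881--1913.

\bibitem{Fiedler}
T.~Fiedler, {\em A small state sum for knots},
Topology {\bf 32} (1993), 281--294.

\bibitem{FK}
T.~Fiedler and V.~Kurlin, {\em Fiber quadrisecants in knot isotopies},
arXiv:math/0701878.

\bibitem{GP}
V.~Guillemin and A.~Pollack, {\em Differential topology}, Prentice-Hall, 1974.

\bibitem{HQ}
A.~Hatcher and F.~Quinn, {\em Bordism invariants of intersections of
submanifolds}, Trans. Amer. Math. Soc. {\bf 200} (1974), 327--344.

\bibitem{Polyak}
M.~Polyak, {\em On the Bennequin invariant of Legendrian curves and its
quantization}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 322} (1996), 77--82.

\bibitem{Schneiderman}
R.~Schneiderman, {\em Algebraic linking numbers of knots in 3-manifolds},
Algebr. Geom. Topol. {\bf 3} (2003), 921--968.

\bibitem{Tabachnikov}
S.~Tabachnikov, {\em Computation of the Bennequin invariant of a Legendre curve
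from the geometry of its front}, Funct. Anal. Appl. {\bf 22} (1988), 246--248.

\bibitem{Tchernov}
V.~Tchernov, {\em Shadows of wave fronts and Arnold-Bennequin type invariants
of fronts on surfaces and orbifolds}, Amer. Math. Soc. Transl. (2) {\bf 190}
(1999), 153--184. Statement numbers refer to arXiv:math/9906121.

\end{thebibliography}
\end{document}
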